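\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newenvironment{pf}{{\it Proof.}}{QED\vspace{3mm}}

\title{Faithful algebraically irreducible representations of group algebras and ultraprime Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We prove that the $\ell^1$-algebra of a countable group has a faithful algebraically irreducible representation if and only if all non-trivial conjugacy classes are infinite, and that the representation can then be chosen isometric. This follows from an extension of Dixmier's theorem on prime C$^*$-algebras: every separable ultraprime Banach algebra is primitive. The proof combines a lower bound for spectral radii, which shows that ultraprime Banach algebras are semisimple, with a category argument on the boundary of the invertible group. An application is given to the $\ell^1$-algebras of dynamical systems.
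\end{abstract}

\section{Introduction}

Let $G$ be a discrete group with identity $e$. The space $\ell^1(G)$ of summable complex functions on $G$ is a Banach $*$-algebra under the operations
$$
(ab)(g)=\sum_h a(h)b(h^{-1}g),\qquad a^*(g)=\overline{a(g^{-1})}.
$$
We write $\delta_g$ for the point mass at $g$. The group is called {\em ICC} if every conjugacy class other than $\{e\}$ is infinite.

All Banach algebras below are complex and non-zero. A representation $\rho$ of a Banach algebra $A$ on a non-zero vector space $E$ is {\em algebraically irreducible} if $\rho(A)\Phi=E$ for every non-zero $\Phi\in E$. The algebra is {\em primitive} if it has a faithful representation of this kind, and {\em semisimple} if such representations separate its points. It is {\em prime} if $aAb\neq 0$ whenever $a,b\neq0$.

Our problem is to decide when $\ell^1(G)$ is primitive. This is the Banach algebra form of the primitivity problem for group rings (see \cite{FS,For}). The ICC condition is necessary. Primitivity has been proved for free groups and for classes of free products (\cite{McG,CCM,CM}), but we know of no earlier result for a general ICC group.

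The corresponding problem for the reduced group C$^*$-algebra of a countable group is settled by two classical theorems. A separable prime C$^*$-algebra has a faithful topologically irreducible $*$-representation (Dixmier \cite{Dix}), and such a representation is algebraically irreducible (Kadison \cite{Kad}). Neither conclusion holds for Banach algebras in general. The disc algebra is separable, prime and semisimple without being primitive. Kishimoto and Tomiyama \cite{KT} showed that large families of irreducible representations of a crossed product C$^*$-algebra cease to be algebraically irreducible on the underlying $\ell^1$-algebra.

A quantitative form of primeness was introduced by Mathieu \cite{Mat1}: $A$ is {\em ultraprime} if
$$
\kappa(A)=\inf_{\|a\|=\|b\|=1}\ \sup_{\|c\|\leq1}\|acb\|
$$
is positive. This class contains the prime C$^*$-algebras (\cite{Mat2}) and the $\ell^1$-algebras of ICC groups (Willis \cite{Wil}). To our knowledge it has remained undecided whether Dixmier's theorem extends to it, and even whether its members are semisimple. The closest recent work is that of Omland \cite{Oml}, who proved that $\ell^1(G)$ is not hermitian when $G$ is a non-trivial ICC group. His theorem yields algebraically irreducible representations which do not embed in $*$-representations, but it does not control their kernels.

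As observed in \cite{KT}, algebraic irreducibility is a matter of norm estimates. By the closed graph theorem it provides, for each non-zero vector $\Phi$, a constant $K_\Phi$ which bounds the norm needed to move $\Phi$ to a unit vector. In \cite{KT} this constant serves as an obstruction. Here it appears in a characterization: a suitable uniform bound on the constants $K_\Phi$ implies that $A$ is ultraprime, and we show that from this property alone one can build a representation satisfying such a bound.

We first prove that the norm of an ultraprime Banach algebra can be recovered, up to a constant, from spectral radii, so that the algebra is semisimple (Theorem \ref{radius}). In Section 3 we show that every separable ultraprime Banach algebra is primitive, and we characterize these algebras by means of $K_\Phi$ (Theorem \ref{main}). In Section 4 we solve the problem for countable groups: $\ell^1(G)$ is primitive exactly when $G$ is ICC, and it then has an isometric algebraically irreducible representation (Theorem \ref{groups}). We do not decide the case of uncountable groups. The last section applies the result to dynamical systems with a dense orbit (Corollary \ref{dense}).

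\section{Spectral radii}

Let $A$ be a Banach algebra. Let $\tilde A$ be $A$ itself if $A$ has an identity, and otherwise $A\oplus\C1$ with the sum norm. We denote the spectral radius by $r$ and recall that $r(ab)=r(ba)$. Define
$$
\kappa_0(A)=\inf_{\|w\|=1}\ \sup_{\|c\|\leq1}\|wcw\|,\qquad
\nu(A)=\inf_{\|w\|=1}\ \sup_{\|b\|\leq1}r(bw).
$$
Clearly $\kappa_0(A)\geq\kappa(A)$. One calls $A$ {\em ultrasemiprime} if $\kappa_0(A)>0$.

Fix $w\in A$. Let $D$ be the set of $b\in A$ for which $1-bw$ is invertible in $\tilde A$, and put
$$
R(b)=w(1-bw)^{-1}\in A,\qquad b\in D.
$$
Then $D$ is open, $R$ is continuous on $D$, and $R(0)=w$. If $r(bw)<1/\theta$ for all $b$ in the closed unit ball, then $D$ contains the closed ball of radius $\theta$ about $0$.

\begin{lem}\label{series}
If $b\in D$ and $c\in A$ satisfy $\|c\|\|R(b)\|<1$, then $b+c\in D$ and
$$
R(b+c)=R(b)+R(b)cR(b)+\sum_{j\geq2}R(b)\big(cR(b)\big)^j.
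$$
\end{lem}
\begin{pf}
We have $1-(b+c)w=(1-cR(b))(1-bw)$. Hence $b+c\in D$ and $R(b+c)=R(b)(1-cR(b))^{-1}$. Expand the last factor in a Neumann series.
\end{pf}

Thus the derivative of $R$ at $b$ is $c\mapsto R(b)cR(b)$. In an ultrasemiprime algebra its norm is comparable with $\|R(b)\|^2$. This will force $R$ to become unbounded along a path of finite length, as the solutions of $y'=y^2$ do.

\begin{theo}\label{radius}
Every Banach algebra $A$ satisfies
$$
\kappa_0(A)/4\leq\nu(A)\leq\kappa_0(A)^{1/2}.
$$
In particular every ultrasemiprime, and hence every ultraprime, Banach algebra is semisimple.
\end{theo}
\begin{pf}
The second inequality follows from $r(bw)^2\leq\|bwbw\|\leq\|wbw\|$ for $\|b\|\leq1$.

For the first, let $0<k<\kappa_0(A)$ and $\|w\|=1$, and suppose that $r(bw)<k/4$ whenever $\|b\|\leq1$. Then $D$ contains the closed ball of radius $4/k$. Put $t_n=2^{1-n}/k$, so that $\sum_{n\geq0}t_n=4/k$. We construct $b_0=0,b_1,b_2,\ldots$ with
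$$
\|b_{n+1}-b_n\|\leq t_n,\qquad \|R(b_n)\|\geq2^n.
$$
Given $b_0,\ldots,b_n$, choose $c$ with $\|c\|\leq1$ and $\|R(b_n)cR(b_n)\|\geq k4^n$. Since $\|b_n\|+t_n<4/k$, the function $\zeta\mapsto R(b_n+\zeta c)$ is holomorphic on a neighborhood of the disc $|\zeta|\leq t_n$. Its derivative at $0$ is $R(b_n)cR(b_n)$ by Lemma \ref{series}. By Cauchy's inequality there is a $\zeta$ with $|\zeta|=t_n$ and
$$
\|R(b_n+\zeta c)\|\geq t_nk4^n=2^{n+1}.
$$
Set $b_{n+1}=b_n+\zeta c$.

The sequence $(b_n)$ converges to a point of norm at most $4/k$, which lies in $D$. This contradicts the continuity of $R$. Hence $\nu(A)\geq k/4$.

Finally, an element $w$ of the Jacobson radical satisfies $r(bw)=0$ for all $b$, so it is zero if $\nu(A)>0$.
\end{pf}

A Banach $*$-algebra, whose involution we take to be isometric, is {\em hermitian} if its self-adjoint elements have real spectra. By Pt\'ak's theorem, $p(a)=r(a^*a)^{1/2}$ is then a C$^*$-seminorm with $r(a)\leq p(a)\leq\|a\|$ (\S41 of \cite{BD}).

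\begin{cor}\label{hermitian}
If $A$ is a hermitian Banach $*$-algebra, then $p(w)\geq\nu(A)\|w\|$ for all $w\in A$. Consequently a Banach $*$-algebra has an equivalent C$^*$-norm if and only if it is hermitian and ultrasemiprime.
\end{cor}
\begin{pf}
For $\|b\|\leq1$ we have $r(bw)\leq p(b)p(w)\leq p(w)$. This gives the inequality and, by Theorem \ref{radius}, the `if' part. Conversely a C$^*$-algebra is hermitian and has $\kappa_0=1$, because $\|ww^*w\|=\|w\|^3$. Both properties in question survive an equivalent renorming.
\end{pf}

\section{Prime versus primitive}

We begin with the estimate of Kishimoto and Tomiyama (Lemma 3.1 of \cite{KT}), stated for an arbitrary Banach algebra $A$.

\begin{lem}\label{closed-graph}
Let $\rho$ be a contractive algebraically irreducible representation of $A$ on a Banach space $E$. For a non-zero $\Phi\in E$ let $L_\Phi=\{b\in A\ |\ \rho(b)\Phi=0\}$. There is a least constant $K_\Phi$ such that
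$$
\|b+L_\Phi\|\leq K_\Phi\|\rho(b)\Phi\|,\qquad b\in A,
$$
and it satisfies $K_\Phi\|\Phi\|\geq1$.
\end{lem}
\begin{pf}
The map $b+L_\Phi\mapsto\rho(b)\Phi$ is a bijection of $A/L_\Phi$ onto $E$ of norm at most $\|\Phi\|$. Its inverse is bounded by the closed graph theorem, and $K_\Phi$ is the norm of the inverse.
\end{pf}

Put $K_0=\infty$ and define
$$
K(\rho)=\sup_{\|f\|=1}\ \inf_{\|\eta\|=1}K_{\rho(f)\eta},
$$
where $f\in A$ and $\eta\in E$.

\begin{lem}\label{necessary}
If $K(\rho)<\infty$, then $\|\rho(f)\|\geq\|f\|/K(\rho)$ for all $f\in A$, and $\kappa(A)\geq K(\rho)^{-2}$.
\end{lem}
\begin{pf}
Let $C>K(\rho)$. For each $f$ of norm one choose a unit vector $\eta_f$ with $K_{\rho(f)\eta_f}<C$. Then $\|\rho(f)\eta_f\|>1/C$ by Lemma \ref{closed-graph}, which gives the first assertion. If also $\|g\|=1$, there is a $c\in A$ with $\|c\|<C$ and $\rho(c)\rho(g)\eta_g=\eta_f$. Then $\|fcg\|\geq\|\rho(f)\eta_f\|>1/C$. Hence $\kappa(A)\geq C^{-2}$.
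\end{pf}

We turn to the converse. As in the theory of group rings (\cite{FS,For}), we look for a proper left ideal which is comaximal with every non-zero two-sided ideal. Here there may be uncountably many ideals to deal with, and a bound on norms is what reduces them to countably many conditions.

Assume that $A$ is unital and ultraprime, and put
$$
C_A=\frac1{\kappa(A)\nu(A)}.
$$
By Theorem \ref{radius} we have $C_A\leq4/\kappa(A)^2$. Let $\partial$ be the boundary of the group of invertible elements. It is a closed subset of $A$ containing $0$, and hence a non-empty complete metric space. No $z\in\partial$ is left invertible. For if $dz=1$, then $du$ is invertible for an invertible $u$ close to $z$; so $d$ is invertible, and then so is $z$.

For $\|f\|=1$ and $C>0$ let $O(f,C)$ be the set of $z\in\partial$ for which there are $a,b,d\in A$ with
\begin{equation}\label{bezout}
afb+dz=1,\qquad \|a\|\|b\|<C.
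\end{equation}
An approximate solution of this equation can be corrected. If $afb+dz=1-v$ with $\|v\|<1$, then multiplication on the left by $(1-v)^{-1}$ gives $a',d'\in A$ with
\begin{equation}\label{correct}
a'fb+d'z=1,\qquad \|a'\|\leq\frac{\|a\|}{1-\|v\|}.
\end{equation}

\begin{lem}\label{open-dense}
If $\|f\|=1$ and $C>C_A$, then $O(f,C)$ is open and dense in $\partial$.
\end{lem}
\begin{pf}
If $z$ satisfies (\ref{bezout}), then $afb+dz'=1-d(z-z')$ for any $z'$. So openness follows from (\ref{correct}).

Let $z_0\in\partial$ and $\epsilon>0$, and choose an invertible $u$ with $\|u-z_0\|<\epsilon$. Since $u^{-1}z_0=1-u^{-1}(u-z_0)$ is not invertible, $\|u^{-1}\|>1/\epsilon$. Take positive numbers $k<\kappa(A)$ and $m<\nu(A)$ with $km>1/C$. There is a $c$ with $\|c\|\leq1$ such that $w=u^{-1}cf$ satisfies $\|w\|>k\|u^{-1}\|$. There is then a $b_0$ with $\|b_0\|\leq1$ and $r(wb_0)>m\|w\|$. Let $\lambda$ be a point of maximal modulus in the spectrum of $wb_0$, and put $b=b_0/\lambda$. Then
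$$
\|b\|<\frac1{km\|u^{-1}\|}<\frac C{\|u^{-1}\|}.
$$
The element $1-twb$ is invertible for $0\leq t<1$ but not for $t=1$. Therefore
$$
z=u(1-wb)=u-cfb
$$
belongs to $\partial$. We have $(u^{-1}c)fb+u^{-1}z=1$ and $\|u^{-1}c\|\|b\|<C$, so $z\in O(f,C)$. Finally $\|z-z_0\|\leq\|u-z_0\|+\|b\|<(1+C)\epsilon$.
\end{pf}

\begin{prop}\label{generic}
Let $A$ be a separable unital ultraprime Banach algebra. There is a dense $G_\delta$ subset of $\partial$ whose points belong to $O(f,C)$ for all $f$ of norm one and all $C>C_A$.
\end{prop}
\begin{pf}
Let $(f_n)$ be dense in the unit sphere of $A$. By Lemma \ref{open-dense} and Baire's theorem, $\bigcap_{n,j\geq1}O(f_n,C_A+1/j)$ is a dense $G_\delta$ in $\partial$. Let $z$ be one of its points, and let $\|f\|=1$ and $C>C_A$. Choose $j$ with $C'=C_A+1/j<C$, and then $n$ with $C'\|f-f_n\|<1-C'/C$. There are $a,b,d$ with $af_nb+dz=1$ and $\|a\|\|b\|<C'$. Then $afb+dz=1-v$, where $v=a(f_n-f)b$ has norm less than $1-C'/C$. Now (\ref{correct}) shows that $z\in O(f,C)$.
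\end{pf}

The next lemma will remove the assumption of an identity (cf.\ \cite{Mat1}).

\begin{lem}\label{unit}
If $A$ is ultraprime, then so is $\tilde A$.
\end{lem}
\begin{pf}
Assume that $A$ has no identity. For $x\in\tilde A$ let $\|x\|_L$ and $\|x\|_R$ be the norms of left and right multiplication by $x$ on $A$. If $x\in A$, both are at least $\kappa(A)\|x\|$.

Suppose that $\|x\|_L=0$ for some $x\neq0$. Then $x\notin A$, so $x$ is a multiple of $1-q$, where $q$ is a left identity of $A$. For $y\in A$ we get $\|y-yq\|_L=0$, so that $y=yq$. Thus $q$ is an identity, contrary to assumption.

Hence $\|\cdot\|_L$ is a norm on $\tilde A$. It is equivalent to $\|\cdot\|$ on the complete subspace $A$ of codimension one, and therefore on $\tilde A$. The same holds for $\|\cdot\|_R$. For $x,y\in\tilde A$, letting $a,b,c$ run over the unit ball of $A$, we obtain
$$
\sup_c\|xcy\|\geq\sup_{a,b,c}\|(xa)c(by)\|\geq\kappa(A)\|x\|_L\|y\|_R.
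$$
\end{pf}

\begin{theo}\label{main}
The following conditions are equivalent for a separable Banach algebra $A$.
\begin{enumerate}
\item $A$ is ultraprime.
\item $A$ has a contractive algebraically irreducible representation $\rho$ on a Banach space with $K(\rho)<\infty$.
\end{enumerate}
Such a $\rho$ is bounded below. In particular every separable ultraprime Banach algebra is primitive. If $A$ is unital and ultraprime, then $\rho$ can be chosen with $K(\rho)\leq C_A$.
\end{theo}
\begin{pf}
Lemma \ref{necessary} gives (2)$\Rightarrow$(1) and the lower bound for $\rho$.

Assume (1), and suppose first that $A$ is unital. Take $z$ as in Proposition \ref{generic}. Since $z$ is not left invertible, it lies in a maximal left ideal $M$, which is closed. Let $\rho$ be the representation by left multiplication on $E=A/M$, with the quotient norm. It is contractive and algebraically irreducible. Put $\xi=1+M$.

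Let $\|f\|=1$ and $C>C_A$, and choose $a,b,d$ as in (\ref{bezout}). Since $\rho(z)\xi=0$, we have
\begin{equation}\label{fixed}
\rho(afb)\xi=\xi,\qquad \|a\|\|b\|<C.
\end{equation}
So $\beta=\|\rho(b)\xi\|$ satisfies $0<\beta\leq\|b\|$. Let $\eta=\beta^{-1}\rho(b)\xi$ and $\Phi=\rho(f)\eta$. Then $\|\eta\|=1$, and for every $x\in A$
$$
x+M=\rho(\beta xa)\Phi,\qquad \|\beta xa\|\leq C\|x\|.
$$
Taking the infimum over the coset $x+M$ gives $K_\Phi\leq C$. Hence $K(\rho)\leq C_A$.

If $A$ has no identity, apply this construction to $\tilde A$, using Lemma \ref{unit}. The resulting $\rho$ is faithful. The vectors annihilated by $\rho(A)$ form a proper $\tilde A$-invariant subspace, which must be zero. So for $\Psi\neq0$ the $\tilde A$-invariant subspace $\rho(A)\Psi$ is all of $E$, and $\rho|A$ is algebraically irreducible. Choose $q\in A$ with $\rho(q)\xi=\xi$. In the above notation $x+M=\rho(\beta xqa)\Phi$ and $xqa\in A$. Therefore $K(\rho|A)\leq\|q\|C_{\tilde A}$.
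\end{pf}

\begin{remark}
Since prime C$^*$-algebras have $\kappa=1$ by \cite{Mat2}, Theorem \ref{main} contains Dixmier's theorem. Separability cannot be omitted, because of Weaver's prime C$^*$-algebra which is not primitive \cite{Wea}.
\end{remark}

\section{Discrete groups}

We now show that $C_A=1$ when $A$ is the $\ell^1$-algebra of an ICC group. The following separation property is not new; properties of this kind underlie \cite{Wil}, \cite{FHTV} and \cite{Oml}. Its proof uses B.~H.~Neumann's lemma that a group is not a finite union of cosets of subgroups of infinite index (\cite{Neu}).

\begin{lem}\label{separation}
Let $G$ be a non-trivial ICC group and $F$ a finite subset of $G$. There is an $s\in G$ such that the elements $gsh$, $(g,h)\in F\times F$, are distinct and lie outside $F$.
\end{lem}
\begin{pf}
Suppose that $gsh=g'sh'$ with $(g,h)\neq(g',h')$. Then $x=g'^{-1}g\neq e$ and $s^{-1}xs=h'h^{-1}$. For fixed $g,h,g',h'$, the solutions $s$ form at most one coset of the centralizer of $x$, which has infinite index. The condition $gsh\in F$ holds for only finitely many $s$, and these are cosets of the trivial subgroup of the infinite group $G$. Choose $s$ outside all these cosets.
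\end{pf}

\begin{lem}\label{additive}
If $G$ is a non-trivial ICC group and $a,b,d\in\ell^1(G)$, then
$$
\sup_{s\in G}\|d+a\delta_sb\|=\|d\|+\|a\|\|b\|.
$$
\end{lem}
\begin{pf}
If $a,b,d$ are supported in a finite set $F$, the element $s$ of Lemma \ref{separation} gives equality. Both sides are Lipschitz functions of $(a,b,d)$ on bounded sets, so the general case follows by density.
\end{pf}

With $d=0$ this says that $\kappa(\ell^1(G))=1$. Together with Theorem \ref{main}, that already gives primitivity when $G$ is countable. The term $d$ allows us to remove the factor $4$ from Theorem \ref{radius}.

Let $\|w\|=1$ and $\theta>1$, and suppose that $r(bw)<1/\theta$ whenever $\|b\|\leq1$. In the notation of Section 2, $D$ then contains the closed ball of radius $\theta$. Choose $t\in(0,1/3)$ so small that $q=1+t-3t^2$ satisfies $q/(1-3t)\leq\theta$. Note that $q>1$.

Start with $b_0=0$. Given $b_n\in D$, put $R_n=R(b_n)$ and $y_n=\|R_n\|$. By Lemma \ref{additive} there is an $s\in G$ such that $c_n=t\delta_s/y_n$ satisfies
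$$
\|R_n+R_nc_nR_n\|\geq(1+t-t^2)y_n.
$$
Since $\|c_n\|y_n=t<1$, Lemma \ref{series} shows that $b_{n+1}=b_n+c_n$ belongs to $D$ and that
$$
y_{n+1}\geq(1+t-t^2)y_n-\frac{t^2}{1-t}\,y_n\geq qy_n.
$$
Hence $y_n\geq q^n$, and
$$
\sum_{n\geq0}\|c_n\|\leq\frac{tq}{q-1}=\frac q{1-3t}\leq\theta.
$$
So $(b_n)$ converges to a point of $D$ while $\|R(b_n)\|\to\infty$, which is impossible. Since the trivial group needs no argument, this proves:

\begin{prop}\label{sharp}
If $G$ is an ICC group, of any cardinality, then
$$
\|w\|=\sup_{\|b\|\leq1}r(bw),\qquad w\in\ell^1(G),
$$
and $\kappa(\ell^1(G))=\nu(\ell^1(G))=1$.
\end{prop}

This can be regarded as a quantitative form of Omland's theorem \cite{Oml}. Indeed, let $g\neq e$ and put
\begin{equation}\label{test}
f_0=\delta_e+ih_0,\qquad h_0=(\delta_g+\delta_{g^{-1}})/2.
\end{equation}
Then $\|f_0\|=2$, while $\|f_0^*f_0\|=\|\delta_e+h_0^2\|\leq2$. By Corollary \ref{hermitian} and Proposition \ref{sharp}, $\ell^1(G)$ cannot be hermitian.

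\begin{theo}\label{groups}
The following conditions are equivalent for a countable group $G$.
\begin{enumerate}
\item $G$ is ICC.
\item $\ell^1(G)$ is primitive.
\item $\ell^1(G)$ has an isometric algebraically irreducible representation $\rho$ on a Banach space.
\end{enumerate}
In this case $\rho$ can be chosen with $K(\rho)=1$.
\end{theo}
\begin{pf}
Assume (1). By Proposition \ref{sharp} and Theorem \ref{main} there is a contractive algebraically irreducible $\rho$ with $K(\rho)\leq1$. Lemma \ref{necessary} shows that $\rho$ is isometric and that $K(\rho)=1$. The implication (3)$\Rightarrow$(2) is trivial.

Suppose that $G$ has a finite conjugacy class $Q\neq\{e\}$. Then $\chi=\sum_{g\in Q}\delta_g$ is central. By Schur's lemma for complex Banach algebras (see \cite{BD}), it acts as a scalar $\lambda$ in any algebraically irreducible representation. The kernel then contains $\chi-\lambda\delta_e\neq0$. Hence (2)$\Rightarrow$(1).
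\end{pf}

The theorem applies, for example, to every countably infinite simple group. It also applies to $SL(3,\Z)$, whose full group C$^*$-algebra is not even prime, since property (T) provides a non-trivial central projection. The representations we have constructed cannot be found inside unitary representations:

\begin{cor}
Let $G$ be a countable non-trivial ICC group, and let $\rho$ be the representation of $\ell^1(G)$ on $E$ constructed in the proof of Theorem \ref{main}. If $\rho'$ is a contractive representation on a Banach space $E'$ and $T:E\to E'$ is a non-zero linear map intertwining $\rho$ with $\rho'$, then $\rho'$ is isometric. In particular $\rho'$ is not a $*$-representation on a Hilbert space.
\end{cor}
\begin{pf}
Since $\rho(\ell^1(G))\xi=E$, we have $T\xi\neq0$. Let $\|f\|=1$ and $C>1$. By (\ref{fixed}) we get $\rho'(afb)T\xi=T\xi$ with $\|a\|\|b\|<C$, and so $\|\rho'(f)\|\geq1/C$. Thus $\rho'$ is isometric. On the other hand, a $*$-representation sends the element $f_0$ of (\ref{test}) to an operator of norm at most $\sqrt2$.
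\end{pf}

Countability was used only in Proposition \ref{generic}. We do not know whether $\ell^1(G)$ is primitive for every uncountable ICC group.

\section{Dense orbits}

Let $\Sigma$ be an action of a countable group $G$ by homeomorphisms of a compact metrizable space $X$. The Banach algebra $\ell^1(\Sigma)$ consists of the sums $f=\sum_gf_g\delta_g$ with $f_g\in C(X)$ and $\|f\|=\sum_g\|f_g\|_\infty<\infty$. Multiplication is determined by $\delta_g\delta_h=\delta_{gh}$ and $\delta_g\phi=(\phi\circ g^{-1})\delta_g$ for $\phi\in C(X)$. It contains $\ell^1(G)$ isometrically.

Fix $x_0\in X$, with orbit $Y$ and isotropy group $H$. Choose $\tau:Y\to G$ with $\tau(y)x_0=y$ and $\tau(x_0)=e$. Let $\rho$ be a contractive algebraically irreducible representation of $\ell^1(H)$ on a Banach space $E$. The operators
$$
W(g,y)=\rho\big(\delta_{\tau(gy)^{-1}g\tau(y)}\big),\qquad g\in G,\ y\in Y,
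$$
are invertible isometries with $W(gg',y)=W(g,g'y)W(g',y)$. Hence there is a contractive representation $\pi$ of $\ell^1(\Sigma)$ on $\ell^1(Y,E)$ given by
$$
(\pi(\phi)\Psi)(y)=\phi(y)\Psi(y),\qquad (\pi(\delta_g)\Psi)(gy)=W(g,y)\Psi(y).
$$
For $G=\Z$ and an aperiodic point, this is the representation on $\ell^1(\Z)$ studied by de Jeu and Tomiyama \cite{JT}.

\begin{prop}\label{induced}
The representation $\pi$ is algebraically irreducible. If $\rho$ is faithful, the kernel of $\pi$ consists of the $f$ all of whose coefficients $f_g$ vanish on $Y$.
\end{prop}
\begin{pf}
Let $\xi\in E$ be a unit vector, and let $\Xi\in\ell^1(Y,E)$ equal $\xi$ at $x_0$ and zero elsewhere. Given $\Psi\in\ell^1(Y,E)$, use Lemma \ref{closed-graph} to choose $b_y\in\ell^1(H)$ with $\rho(b_y)\xi=\Psi(y)$ and $\|b_y\|\leq2K_\xi\|\Psi(y)\|$. Then $S=\sum_y\delta_{\tau(y)}b_y$ satisfies
\begin{equation}\label{cyclic}
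\pi(S)\Xi=\Psi,\qquad \|S\|\leq2K_\xi\|\Psi\|.
\end{equation}
It remains to show that every non-zero $\Psi$ can be moved to $\Xi$. After applying some $\delta_g$ and then an element of $\ell^1(H)$, we may assume that $\Psi(x_0)=\xi$. Take $\phi_n\in C(X)$ with $0\leq\phi_n\leq1$ converging pointwise to the characteristic function of $\{x_0\}$. Then $\pi(\phi_n)\Psi\to\Xi$ by dominated convergence. For large $n$, (\ref{cyclic}) applied to $\Xi-\pi(\phi_n)\Psi$ gives an $S$ with $\|S\|<1$ and $\pi(\phi_n)\Psi=\pi(1-S)\Xi$. Hence $\pi((1-S)^{-1}\phi_n)\Psi=\Xi$.

For $y,y'\in Y$, the matrix entry of $\pi(f)$ from $y$ to $y'$ is
$$
\rho\Big(\sum_{h\in H}f_{\tau(y')h\tau(y)^{-1}}(y')\,\delta_h\Big).
$$
If $\rho$ is faithful, all these entries vanish exactly when $f_g(y')=0$ for all $g\in G$ and $y'\in Y$.
\end{pf}

\begin{cor}\label{dense}
Suppose that $x_0$ has a dense orbit. If its isotropy group $H$ is ICC, then $\ell^1(\Sigma)$ is primitive. The converse holds if $x_0$ is an isolated point of $X$.
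\end{cor}
\begin{pf}
The first statement follows from Theorem \ref{groups} and Proposition \ref{induced}. If $x_0$ is isolated, the characteristic function $P$ of $\{x_0\}$ is an idempotent with $P\ell^1(\Sigma)P\cong\ell^1(H)$. A faithful algebraically irreducible representation of $\ell^1(\Sigma)$ gives one of this corner on the range of $P$. So $H$ is ICC by Theorem \ref{groups}.
\end{pf}

We do not know whether $\ell^1(\Sigma)$ is primitive whenever it is prime. Nor do we know whether the kernel in $\ell^1(G)$ of every irreducible unitary representation of a countable group is a primitive ideal. Theorem \ref{main} shows that it is whenever the quotient algebra is ultraprime.

\end{document}
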